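\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[paper=a4paper,margin=1.1in]{geometry}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\msf}{\mathsf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[The optimal radius of distributional stability]{The optimal radius of distributional stability\\ in Szarek's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Szarek's Khinchin inequality holds, with arbitrary weights, for every symmetric law within $\msf W_2$-distance $\delta_*=\sqrt{3/(4\pi)}\,(1-\sqrt{\pi-3})=0.3047\ldots$ of the Rademacher law, and that no larger radius is admissible. Eskenazis, Nayar and Tkocz had obtained the radius $10^{-4}$ under a restriction on the weights. For Ball's cube slicing inequality, we remove their assumptions on Fourier decay and on the third moment, and show that there the restriction on the weights is necessary. As an application, we find the minimal hyperplane projections of $\ell_q$-balls for $1<q\le1.317$.
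\end{abstract}

\maketitle

\begin{footnotesize}
\noindent{\em 2020 Mathematics Subject Classification.} Primary 60E15; Secondary 42A38, 26D15, 52A40.

\noindent{\em Key words. Khinchin inequality, Wasserstein distance, Gini mean difference, cube slicing.}
\end{footnotesize}

\section{Introduction}

Let $\e_1,\e_2,\dots$ be independent uniform random signs. Confirming a conjecture of Littlewood, Szarek \cite{Sza} proved that the variables $X_j=\e_j$ satisfy
\begin{equation}\label{eq:S}
\E\Big|\sum_{j=1}^n a_jX_j\Big|\ge\E\Big|\frac{X_1+X_2}{\sqrt2}\Big|
\end{equation}
for all unit vectors $a\in\R^n$. Haagerup \cite{Haa} found a Fourier-analytic proof, and Lata\l a and Oleszkiewicz \cite{LO} a spectral one. Ball's cube slicing theorem \cite{Ba} has a parallel formulation: independent vectors $X_j$ uniform on the unit sphere $\mathbb S^2\subset\R^3$ satisfy
\begin{equation}\label{eq:B}
\E\Big|\sum_{j=1}^n a_jX_j\Big|^{-1}\le\E\Big|\frac{X_1+X_2}{\sqrt2}\Big|^{-1}.
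\end{equation}

Eskenazis, Nayar and Tkocz \cite{ENT} discovered that both inequalities survive small perturbations of the law of the summands, provided that $\|a\|_\infty\le1/\sqrt2$. They proved \eqref{eq:S} for symmetric laws within $\msf W_2$-distance $10^{-4}$ of the Rademacher law. They proved \eqref{eq:B} for symmetric laws whose characteristic function is bounded by $C/|t|$, $C\ge1$, and whose $\msf W_2$-distance to the uniform law on $\mathbb S^2$ is at most $10^{-38}C^{-9}\min\{(\E|X_1|^3)^{-6},1\}$. They left open the case $\|a\|_\infty>1/\sqrt2$, as well as whether the decay and the third moment are needed.

As far as we know, these two theorems have not been improved. Subsequent work includes new proofs of the unperturbed inequalities \cite{TT} and the best constant for stability with respect to the weights \cite{Xie}. Arbitrary weights have been handled for the special laws attached to $\ell_p$-balls, first in \cite{ENT2}, and recently by Brazitikos and Eskenazis \cite{BE}, who found the exact range of $p$ in which Ball's hyperplane gives the maximal section.

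The purpose of this paper is to determine the exact radius of stability of \eqref{eq:S}, and to settle both questions left open in \cite{ENT}.

\section{Main results}

We write $|\cdot|$ for the Euclidean norm and $\|X\|_p=(\E|X|^p)^{1/p}$. The Wasserstein distance $\msf W_p(X,Y)$ is the infimum of $\|X-Y\|_p$ over all couplings. For a symmetric real $X$, we have $\msf W_2(X,\e_1)=\||X|-1\|_2$. Set
\[
\delta_*=\frac{\sqrt3\,\big(1-\sqrt{\pi-3}\big)}{2\sqrt\pi}=0.30474\ldots
\]

\begin{theorem}\label{thm:S}
Let $X_1,X_2,\dots$ be i.i.d.\ symmetric random variables with
\begin{equation}\label{eq:hyp}
\big\||X_1|-1\big\|_2\le\delta_*.
\end{equation}
Then \eqref{eq:S} holds for every $n\ge1$ and every unit vector $a\in\R^n$. The constant $\delta_*$ cannot be replaced by a larger one, even if only the vectors $a=n^{-1/2}(1,\dots,1)$ are considered.
\end{theorem}

Since $\min_c\|c|X_1|-1\|_2^2=1-(\E|X_1|)^2/\E X_1^2$ and \eqref{eq:S} is homogeneous, the theorem is unchanged if \eqref{eq:hyp} is replaced by
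\begin{equation}\label{eq:hyp2}
0<(1-\delta_*^2)\,\E X_1^2\le(\E|X_1|)^2<\infty,\qquad 1-\delta_*^2=0.90712\ldots
\end{equation}
The critical law is uniform on a union of two intervals. For it, the right hand side of \eqref{eq:S} equals the Gaussian limit of the left hand side.

Our second result concerns Ball's inequality. Here $\xi$ is uniform on $\mathbb S^2$, and the two sides of \eqref{eq:B} are allowed to be infinite.

\begin{theorem}\label{thm:B}
Let $X_1,X_2,\dots$ be i.i.d.\ symmetric random vectors in $\R^3$ such that $\msf W_1(X_1,\xi)\le10^{-30}$. Then \eqref{eq:B} holds for every unit vector $a$ with $\|a\|_\infty\le1/\sqrt2$. On the other hand, if $a\in\R^2$ is a unit vector with $1/\sqrt2<\|a\|_\infty<1$, then \eqref{eq:B} fails for some bounded rotationally invariant laws arbitrarily close to that of $\xi$ in $\msf W_2$.
\end{theorem}

As $\msf W_1\le\msf W_2$, this contains Theorem 2 of \cite{ENT}. The radius in Theorem \ref{thm:S} is large enough to have a geometric consequence for the unit ball $B_q^n$ of $\ell_q^n$.

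\begin{corollary}\label{cor}
For $1<q\le1.317$ and $n\ge2$, the volume of the orthogonal projection of $B_q^n$ onto a hyperplane is minimised by the hyperplane $(1,1,0,\dots,0)^\perp$.
\end{corollary}

\begin{proof}
Let $p=q/(q-1)$, and let the $X_j$ be i.i.d.\ with density proportional to $|x|^{p-2}e^{-|x|^p}$. Barthe and Naor \cite{BN} showed that, for unit vectors $a$,
\[
\frac{\vol_{n-1}(\mathrm{Proj}_{a^\perp}B_q^n)}{\vol_{n-1}(B_q^{n-1})}=\frac{\E|\sum_j a_jX_j|}{\E|X_1|}.
\]
Condition \eqref{eq:hyp2} holds, because
\[
\frac{(\E|X_1|)^2}{\E X_1^2}=\frac1{\Gamma(1-1/p)\Gamma(1+1/p)}=\frac{\sin(\pi/p)}{\pi/p}>0.9073.\qedhere
\]
\end{proof}

The best earlier range known to us is $1<q<1+10^{-12}$, from \cite{ENT2}. For $4/3<q<2$ the conclusion fails in high dimensions, by the central limit theorem (see \cite{BN}).

\section{Proof of Theorem \ref{thm:S}}

Let $\alpha=\frac\pi6-\arccos\sqrt{3/\pi}$, so that $\delta_*=\sin\alpha$, and put
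\[
\tau=\tan\alpha=0.319967\ldots,\qquad\sigma=\frac1{\cos\alpha}=1.049942\ldots,\qquad w=\sqrt3\,\tau=0.554199\ldots
\]
Then $\sigma^2=1+\tau^2$ and $1+w/3=2\sigma/\sqrt\pi$. All numerical bounds below come from evaluating explicit expressions at the points indicated.

We assume \eqref{eq:hyp2} and normalise $\E|X_1|=1$. Let $V,V_1,V_2,\dots$ be independent and uniform on $[-1,1]$, independent of the signs. Using the quantile function of $|X_1|$, we realise $X_j=\e_jR_j$ with $R_j=1+Y_j$, where $Y,Y_1,Y_2,\dots$ are the values of one nondecreasing function at $V,V_1,V_2,\dots$. With $R=1+Y$, we have
\[
\E Y=0,\qquad\E Y^2\le\tau^2,\qquad\E R^2\le\sigma^2.
\]
The Cauchy--Schwarz inequality gives Plackett's bound \cite{Pl},
\begin{equation}\label{eq:M}
M:=\E|X_1+X_2|=\E\max\{R_1,R_2\}=\E R(1+V)=1+\E YV\le1+\frac w3<1.185,
\end{equation}
and $M=1+w/3$ when $Y=wV$.

Let $\phi(t)=\E\cos(tR)$ be the characteristic function of $X_1$. A symmetric random variable $S$ with characteristic function $\phi_S$ satisfies
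\begin{equation}\label{eq:fourier}
\E|S|=\frac2\pi\int_0^\infty\frac{1-\phi_S(t)}{t^2}\,\dd t.
\end{equation}
As in \cite{Haa,ENT}, we work with a special function, which we normalise as
\[
J(r)=\int_0^\infty\frac{1-|\phi(t)|^{2r}}{t^2}\,\dd t,\qquad r\ge1.
\]
It is concave, and $J(k)=\frac\pi2\E|X_1+\dots+X_{2k}|$ for integers $k$. In particular, $J(1)=\pi M/2\le\sigma\sqrt\pi<1.861$. The theorem rests on two lemmas.

\begin{lemma}\label{lm:J}
For every $r\ge1$, we have $J(r)\ge\sqrt r\,J(1)$.
\end{lemma}

\begin{lemma}\label{lm:dist}
If $W=\sum_jb_jX_j$ and $\lambda=|b|\in[0.65,1]$, then
\[
\int_0^\infty\frac{(\phi_W(t)-\phi(t))^2}{t^2}\,\dd t\ge0.58(1-\lambda)^2.
\]
\end{lemma}

Let us first deduce the theorem. We may assume that all $a_j$ are positive and that $a_1$ is the largest.

\smallskip\noindent\emph{Small coefficients.} Suppose that $a_1\le1/\sqrt2$. Haagerup's bound $\prod_j\phi(a_jt)\le\sum_ja_j^2|\phi(a_jt)|^{a_j^{-2}}$, together with \eqref{eq:fourier} and Lemma \ref{lm:J}, gives
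\[
\E\Big|\sum_ja_jX_j\Big|\ge\frac2\pi\sum_ja_j^3\,J\Big(\frac1{2a_j^2}\Big)\ge\frac{\sqrt2}\pi J(1)=\frac M{\sqrt2}.
\]

\noindent\emph{A large coefficient.} Suppose that $a_1>1/\sqrt2$. After division by $a_1$, we must prove that
\[
\E|X_1+W|\ge M\sqrt{(1+\lambda^2)/2},\qquad\text{where } W=\sum_{j\ge2}b_jX_j,\quad\lambda=|b|<1.
\]
If $\lambda\le0.65$, the right hand side is below $1=\E|X_1|$, and Jensen's inequality suffices. Otherwise, let $W'$ be an independent copy of $W$. Every weight occurs twice in $W+W'$, so the previous case yields $\E|W+W'|\ge\lambda M$. (The same symmetrisation is used for sections in \cite{BE}.) By \eqref{eq:fourier}, we have the energy distance identity
\[
\E|X_1+W|=\frac M2+\frac12\E|W+W'|+\frac1\pi\int_0^\infty\frac{(\phi_W-\phi)^2}{t^2}\,\dd t.
\]
By Lemma \ref{lm:dist}, this is at least $\frac{1+\lambda}2M+0.18(1-\lambda)^2$. That is enough, since
\[
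M\Big(\sqrt{\tfrac{1+\lambda^2}2}-\tfrac{1+\lambda}2\Big)\le\frac{M(1-\lambda)^2}{4(1+\lambda)}\le0.18(1-\lambda)^2.
\]

\noindent\emph{Optimality.} For $\alpha<\alpha'<\pi/6$, let $|X_1|=\cos^2\alpha'\,(1+\sqrt3\,V_1\tan\alpha')$. Then $\||X_1|-1\|_2=\sin\alpha'$ and $\|X_1\|_2=\cos\alpha'$. By the formula for $M$ in \eqref{eq:M} and the central limit theorem,
\[
\E\Big|\frac{X_1+X_2}{\sqrt2}\Big|=\sqrt{\tfrac23}\cos\alpha'\cos\big(\tfrac\pi6-\alpha'\big)>\sqrt{\tfrac2\pi}\cos\alpha'=\lim_{n\to\infty}\E\Big|\frac{X_1+\dots+X_n}{\sqrt n}\Big|.
\]
As $\sin\alpha'$ can be arbitrarily close to $\delta_*$, only the two lemmas remain to be proved.

\subsection{Bounds on the characteristic function}

Let $t_*=\pi/\sigma^2$ and
\[
\theta(t)=\pi-\sqrt{(\pi-t)^2+\tau^2t^2}=\pi-\sqrt{\sigma^2(t-t_*)^2+\pi^2\delta_*^2}.
\]
This function is concave. On $[0,t_*]$ it increases from $0$ to $y_*=\pi(1-\delta_*)=2.1842\ldots$, and $\theta(t)\le t$.

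\begin{lemma}\label{lm:phi}
The following hold.
\begin{enumerate}
\item[(i)] $\cos(\sigma t)\le\phi(t)\le\cos\theta(t)$ for $0\le t\le t_*$.
\item[(ii)] The function $\psi=\arccos\phi$ is $\sigma$-Lipschitz.
\item[(iii)] $-\phi'(t)\ge\ell(t):=\sin t-\tau^2(t+t^2/2)$ for $t\ge0$.
\item[(iv)] $1-\phi(ct)\le c^2(1-c^2)\sigma^2t^2/2+c^4(1-\phi(t))$ for $t\ge0$ and $0\le c\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $u\mapsto\cos\min\{\sqrt u,\pi\}$ is convex and nonincreasing. Hence $\E\cos Z\ge\cos z$ whenever $\|Z\|_2\le z\le\pi$. Taking $Z=tR$ and $Z=tR-\pi$ gives (i).

For (ii), note that $|\phi'|=|\E R\sin(tR)|\le\sigma(\E\sin^2(tR))^{1/2}\le\sigma\sqrt{1-\phi^2}$.

For (iii), write $-\phi'(t)=\E\sin(t+tY)+\E Y\big(\sin(t+tY)-\sin t\big)$. The first term is at least $\sin t-\tau^2t^2/2$, and the second at least $-\tau^2t$.

Finally, $z-\frac{3\sin z}{2+\cos z}$ has derivative $\big(\frac{1-\cos z}{2+\cos z}\big)^2$, so $3\sin z\le z(2+\cos z)$ for $z\ge0$. This says that $(z-\sin z)/z^3$ is nonincreasing, whence $cz-\sin(cz)\ge c^3(z-\sin z)$. Multiplying by $c$ and integrating, we get
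\[
1-\cos(cz)\le c^2(1-c^2)z^2/2+c^4(1-\cos z).
\]
Put $z=tR$ and take expectations to obtain (iv).
\end{proof}

\subsection{The special function at the integers}

The idea is that $J(1)$ is linear in the quantile function of $R$, by \eqref{eq:M}, whereas $J(k)$ is convex in it. We bound $J(k)$ from below by a linear functional, testing the sum against a suitable sign.

\begin{lemma}\label{lm:int}
We have
\begin{equation}\label{eq:J2}
J(2)\ge\tfrac32J(1)-0.131,\qquad J(2)\ge\sqrt2\,J(1)+0.028.
\end{equation}
Moreover, $J(k)\ge\sqrt k\,J(1)+0.028/\sqrt k$ for every integer $k\ge2$.
\end{lemma}

\begin{proof}
\emph{The cases $k=2,3$.} Condition on the signs, and let $\Sigma=\e_1+\dots+\e_{2k}$. If $\Sigma\ne0$, the conditional mean of $|\sum X_j|$ is at least $|\Sigma|$. If $\Sigma=0$, it is at least
\[
\E\Big[\sum_j\e_jY_j\cdot\sgn\sum_j\e_jV_j\Big]=2k\,\E\big[Y\sgn(V+V_2+\dots+V_{2k})\big].
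\]
On $[-1,1]$, the sums of three and of five copies of $V$ have densities $(3-x^2)/8$ and $(115-30x^2+3x^4)/384$, respectively. Also, the pair $(\E|\Sigma|,\mathbb P(\Sigma=0))$ equals $(\frac32,\frac38)$ for $k=2$ and $(\frac{15}8,\frac5{16})$ for $k=3$. Therefore
\[
\frac2\pi J(2)\ge\frac32+\E\Big[Y\,\frac{9V-V^3}8\Big],\qquad
\frac2\pi J(3)\ge\frac{15}8+\E\Big[Y\,\frac{575V-50V^3+3V^5}{512}\Big].
\]
Since $\frac2\pi J(1)=1+\E YV$, the Cauchy--Schwarz inequality gives
\[
cJ(1)-J(2)\le\frac\pi2\Big(c-\frac32+\tau\big\|(c-\tfrac98)V+\tfrac18V^3\big\|_2\Big).
\]
The right hand side equals $0.13092\ldots$ for $c=\frac32$ and $-0.0286\ldots$ for $c=\sqrt2$, which proves \eqref{eq:J2}. In the same way,
\[
\sqrt3\,J(1)-J(3)\le\frac\pi2\Big(\sqrt3-\frac{15}8+\tau\|0.61V+0.1V^3\|_2\Big)<-0.029.
\]

\noindent\emph{The case $k\ge4$.} Let $n=2k\ge8$. The variables $X_j^*=\e_j(1+wV_j)$ have characteristic function $\phi_*(t)=\cos t\cdot\frac{\sin(wt)}{wt}$. Testing against $\sgn\sum X_j^*$, we get $J(k)\ge\E[R\,m(V)]$, where
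\[
m(v)=\frac{\pi n}2\,\E\sgn\Big(1+wv+\sum_{j=2}^nX_j^*\Big)=n\int_0^\infty\frac{\sin(t(1+wv))}t\,\phi_*(t)^{n-1}\,\dd t.
\]
Equality holds when $Y=wV$. Put $d(v)=m(v)-\frac\pi2\sqrt k\,(1+v)$ and $Z=Y-wV$. By \eqref{eq:M},
\[
J(k)-\sqrt k\,J(1)\ge\E[R\,d(V)]=E+\E[Z\,d(V)],
\]
where, since $\frac\pi2\sqrt k\,(1+w/3)=\sigma\sqrt{\pi k}=\int_0^\infty(1-e^{-n\sigma^2t^2/2})t^{-2}\dd t$,
\[
E=\E[(1+wV)\,d(V)]=\int_0^\infty\frac{e^{-n\sigma^2t^2/2}-\phi_*(t)^n}{t^2}\,\dd t.
\]
We have $\E Z=0$, and the bound $\E Y^2\le\E(wV)^2$ reads $-\E ZV\ge\|Z\|_2^2/(2w)$. Let $\beta=-d'(0)$, which is shown below to be positive, and let $\Lambda=\max_{[-1,1]}|m''|$. Taylor's formula and $\|V^2\|_2=1/\sqrt5$ give
\begin{equation}\label{eq:Z}
\E[Z\,d(V)]\ge\frac\beta{2w}\|Z\|_2^2-\frac\Lambda{2\sqrt5}\|Z\|_2\ge-\frac{w\Lambda^2}{40\beta}.
\end{equation}

It remains to estimate $E$, $\beta$ and $\Lambda$. Recall that $\cos x\le e^{-x^2/2-x^4/12}$ for $|x|\le\pi/2$, and that $\frac{\sin x}x\le e^{-x^2/6}$ for $|x|\le\pi$. Thus
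\[
|\phi_*(t)|\le\begin{cases}
e^{-\sigma^2t^2/2-t^4/12},&0\le t\le\pi/2,\\
\gamma\,e^{-\sigma^2(t-t_*)^2/2},&\pi/2\le t\le3\pi/2,\\
\kappa\cdot3\pi/(2t),&t\ge3\pi/2,
\end{cases}
\]
with $\gamma=e^{-\pi^2\delta_*^2/2}<0.6324$ and $\kappa=2/(3\pi w)<0.383$. Let $G_l=\int_0^\infty e^{-l\sigma^2t^2/2}\dd t=\sigma^{-1}\sqrt{\pi/(2l)}$. For $j\in\{-2,0,1\}$ and $l\ge7$, we obtain
\[
\int_{\pi/2}^\infty t^j|\phi_*|^l\,\dd t\le B_{j,l}:=2G_l\gamma^l\max\big\{(\tfrac\pi2)^j,(\tfrac{3\pi}2)^j\big\}+\frac{(3\pi/2)^{j+1}\kappa^l}{l-j-1}.
\]
Now differentiate $m$ under the integral sign. For $m''$, use $|\sin(t(1+wv))|\le(1+w)t$ on $[0,\pi/2]$. This gives the first two of the bounds
\begin{align*}
n^{-1/2}m'(0)&\le n^{1/2}w\,(G_{n-1}+B_{0,n-1})<0.77,\\
n^{1/2}\Lambda&\le n^{3/2}w^2\Big(\frac{(1+w)G_{n-1}}{(n-1)\sigma^2}+B_{1,n-1}\Big)<1.9,\\
n^{1/2}B_{-2,n}&<0.025.
\end{align*}
In each line, every term of the explicit expression decreases in $n\ge8$, so the numerical bounds need only be checked at $n=8$. It follows that $\beta\ge(\frac\pi{2\sqrt2}-0.77)\sqrt n\ge0.34\sqrt n$, and \eqref{eq:Z} is at least $-0.019/\sqrt n$. Lastly, by $1-e^{-x}\ge x-x^2/2$,
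\begin{align*}
E&\ge\int_0^\infty e^{-n\sigma^2t^2/2}\,\frac{1-e^{-nt^4/12}}{t^2}\,\dd t-B_{-2,n}\\
&\ge\frac{\sqrt{2\pi}}{24\sigma^3\sqrt n}\Big(1-\frac5{8\sigma^4n}\Big)-B_{-2,n}\ge\frac{0.084-0.025}{\sqrt n}.
\end{align*}
Altogether, $J(k)-\sqrt k\,J(1)\ge0.04/\sqrt n\ge0.028/\sqrt k$.
\end{proof}

\subsection{The special function on $[1,2]$}

On this interval, linear interpolation loses too much, and we need to know how far $J$ lies above its chord.

\begin{lemma}\label{lm:chord}
For $0\le h\le1$, we have
\[
J(1+h)\ge(1-h)J(1)+hJ(2)+h(1-h)(0.131-0.084h).
\]
\end{lemma}

\begin{proof}
The difference between $J(1+h)$ and the chord is $\int_0^\infty D_h(\phi^2)t^{-2}\dd t$, where
\[
D_h(x)=(1-h)x+hx^2-x^{1+h}=h(1-h)\,x\sum_{j\ge2}\frac{(1-x)^j}j\prod_{i=2}^{j-1}\Big(1-\frac hi\Big)\ge0.
\]
Each product is at least $1-h\sum_{i=2}^{j-1}1/i$. Hence $D_h\ge h(1-h)(K-hK_1)$ on $[0,1]$, with the nonnegative functions
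\[
K(x)=x\sum_{j\ge2}\frac{(1-x)^j}j=x(x-1-\log x),\qquad K_1(x)=\tfrac12x\log^2x-K(x).
\]

Let $T\colon[0,y_*]\to[0,t_*]$ be the inverse of $\theta$. By Lemma \ref{lm:phi}(i), $\psi$ takes each value $y\in(0,y_*]$ at some point of $(0,T(y)]$. By Lemma \ref{lm:phi}(ii) and the change of variables formula for Lipschitz functions,
\[
\int_0^\infty\frac{D_h(\phi^2)}{t^2}\,\dd t\ge\frac1\sigma\int_0^\infty\frac{D_h(\cos^2\psi)}{t^2}\,|\psi'|\,\dd t\ge\frac1\sigma\int_0^{y_*}\frac{D_h(\cos^2y)}{T(y)^2}\,\dd y.
\]
It therefore suffices to show that
\[
I:=\frac1\sigma\int_0^{y_*}\frac{K(\cos^2y)}{T(y)^2}\,\dd y\ge0.131,\qquad I_1:=\frac1\sigma\int_0^{y_*}\frac{K_1(\cos^2y)}{T(y)^2}\,\dd y\le0.084.
\]

We use $\sum_{k\in\mathbb Z}(y+k\pi)^{-2}=\sin^{-2}y$ and Haagerup's formula \cite{Haa}
\[
J_0(r):=\int_0^\infty\frac{1-|\cos y|^{2r}}{y^2}\,\dd y=\sqrt\pi\,\frac{\Gamma(r+1/2)}{\Gamma(r)}.
\]
They give
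\[
A:=\int_0^{\pi/2}\frac{K(\cos^2y)}{\sin^2y}\,\dd y=J_0'(1)+J_0(1)-J_0(2)=\pi\big(\tfrac34-\log2\big)>0.1786.
\]
Since $T(y)\ge y$, they also give
\[
I_1\le-\tfrac12J_0''(1)-A=\tfrac\pi4\big(4-\tfrac{\pi^2}3-(2-2\log2)^2\big)-A=0.0833\ldots
\]

To estimate $I$, we solve the quadratic equation $\theta(T)=y$ and find
\[
\frac1{T(y)}=\frac1y-\zeta(y),\qquad\zeta(y)=\frac{\tau^2}{\pi-y+\sqrt{\sigma^2(\pi-y)^2-\pi^2\tau^2}}.
\]
Thus $T(y)^{-2}\ge y^{-2}-2\zeta(y)/y$. We keep the part of the integral over $[0,\pi-0.96]$ and fold it about $\pi/2$. This yields
\[
\sigma I\ge A-\int_0^{0.96}K(\cos^2y)\,b_1(y)\,\dd y-\int_{0.96}^{\pi/2}K(\cos^2y)\,b_2(y)\,\dd y,
\]
where
\[
b_1(y)=\frac1{\sin^2y}-\frac1{y^2}+\frac{2\zeta(y)}y,\qquad b_2(y)=b_1(y)-\frac1{(\pi-y)^2}+\frac{2\zeta(\pi-y)}{\pi-y}.
\]
As $1/\zeta$ is positive and concave, $\zeta(y)/y$ is log-convex. In view of the series for $\sin^{-2}y$, both $b_1$ and $b_2$ are convex. Being symmetric about $\pi/2$, the function $b_2$ is nonincreasing on $[0.96,\pi/2]$. We have
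\[
b_1(0.3)<0.461,\qquad b_1(0.96)<0.461,\qquad b_2(0.96)<0.337,\qquad b_2(1.1)<0.301.
\]
Hence the weight multiplying $K$ is at most $0.461$ on $[0.3,0.96]$, at most $0.337$ on $[0.96,1.1]$, and at most $0.301$ on $[1.1,\pi/2]$. On $(0,0.3]$, we have $b_1(y)\le0.461+0.037/y$ and $K(\cos^2y)\le y^4/2$, so the term $0.037/y$ contributes less than $10^{-4}$. Finally,
\begin{gather*}
\int_0^{\pi/2}K(\cos^2y)\,\dd y=\frac\pi2\log2-\frac{5\pi}{16}<0.10705,\\
\int_{y_0}^{\pi/2}K(\cos^2y)\,\dd y\ge\int_0^uK(z^2)\,\dd z=\frac{u^5}5-\frac{u^3}9-\frac23u^3\log u,\qquad u=\cos y_0.
\end{gather*}
The last expression exceeds $0.0613$ for $y_0=0.96$, and $0.0426$ for $y_0=1.1$. Consequently,
\[
\sigma I\ge0.1786-10^{-4}-0.461\cdot0.10705+0.124\cdot0.0613+0.036\cdot0.0426>0.138,
\]
and so $I>0.131$.
\end{proof}

\subsection{Proof of Lemma \ref{lm:J}}

Suppose first that $k\le r\le k+1$ for an integer $k\ge2$. On this interval, $\sqrt r$ exceeds its chord by at most $\frac14(\sqrt k+\sqrt{k+1})^{-3}$. By the concavity of $J$ and Lemma \ref{lm:int},
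\[
J(r)-\sqrt r\,J(1)\ge\frac{0.028}{\sqrt{k+1}}-\frac{1.861}{4(\sqrt k+\sqrt{k+1})^3}.
\]
The ratio of the subtracted term to the first one decreases in $k$, and it is below $1$ at $k=2$.

Now let $r=1+h$ with $0<h\le1$, and put $c=1+\frac1{1+\sqrt r}\in[\sqrt2,\frac32]$. Then
\[
\sqrt r=1-h+ch,\qquad\frac32-c=\frac h{2(1+\sqrt r)^2}\ge\frac h{8+4h}.
\]
A convex combination of the two bounds in \eqref{eq:J2} gives $J(2)-cJ(1)\ge-0.131+1.85(\frac32-c)$. Together with Lemma \ref{lm:chord}, this shows that
\[
J(r)-\sqrt r\,J(1)\ge h^2\Big(\frac{1.85}{8+4h}-0.215+0.084h\Big).
\]
This is positive, because $(8+4h)(0.215-0.084h)<1.75$.\hfill$\square$

\subsection{Proof of Lemma \ref{lm:dist}}

Let $t_1=1.05$. The function $\ell$ of Lemma \ref{lm:phi} is concave on $[0,\pi]$ and positive at $t_1$ and $2.5$. Hence $\phi$ is strictly decreasing on $[t_1,2.5]$. By Lemma \ref{lm:phi}(i), $\phi$ is positive on $[0,t_1]$, with $0.45\le\phi(t_1)\le0.521$, and its first zero $t_0$ is less than $1.67$.

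Set $\rho(t)=-t^{-2}\log\phi(t)$ for $0<t<t_0$. We claim that
\begin{equation}\label{eq:rho}
\rho(x)\le\rho(t)\qquad\text{whenever } 0<x\le t\ \text{ and }\ t_1\le t<t_0.
\end{equation}
On $[t_1,t_0)$, we have
\[
t^3\phi\rho'=-t\phi'+2\phi\log\phi\ge t\ell(t)-2/e>0,
\]
since $t\ell(t)$ is log-concave and exceeds $0.738$ at $t_1$ and at $1.67$. It is thus enough to prove \eqref{eq:rho} for $t=t_1$. Let $u=1-\phi(t_1)\ge0.479$ and $\nu=x^2/t_1^2$. Bounding the coefficients of the binomial series, we get
\[
1-(1-u)^\nu\ge\nu u+\nu(1-\nu)\sum_{j\ge2}\frac{u^j}{j(j-1)}=\nu^2u+\nu(1-\nu)H(u),
\]
where $H(u)=2u+(1-u)\log(1-u)$ is increasing. Now $H(0.479)>0.618>\sigma^2t_1^2/2$. By Lemma \ref{lm:phi}(iv), the right hand side is therefore at least $1-\phi(x)$. Thus $\phi(x)\ge\phi(t_1)^\nu$, which proves the claim.

Define $f(x)=\phi(t_1)^{x^2/t_1^2}$ for $0\le x\le t_1$, and $f(x)=\phi(x)$ for $t_1\le x\le2.5$. We next check that
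\begin{equation}\label{eq:phiW}
\phi_W(t)=\prod_j\phi(|b_j|t)\ge f(\lambda t),\qquad0\le t\le2.5.
\end{equation}
If $\lambda t<t_0$, this follows from the bounds $\rho(|b_j|t)\le\rho(\max\{\lambda t,t_1\})$ for $b_j\neq0$, given by \eqref{eq:rho}. If $\lambda t\ge t_0$, then $f(\lambda t)\le0$, so we may assume that the product is negative. It then has a negative factor $\phi(|b_j|t)$, with $t_0<|b_j|t\le\lambda t$, and $\phi_W(t)\ge\phi(|b_j|t)\ge\phi(\lambda t)$.

Denote the integral in the lemma by $\mathcal E$. By the Cauchy--Schwarz inequality and \eqref{eq:phiW},
\[
\sqrt{1.45\,\mathcal E}\ge\int_{t_1}^{2.5}\big(f(\lambda t)-f(t)\big)\frac{\dd t}t=\int_\lambda^1\big(f(t_1\mu)-\phi(2.5\mu)\big)\frac{\dd\mu}\mu.
\]
For $0.65\le\mu\le1$, we have $f(t_1\mu)\ge0.45^{\mu^2}\ge0.8-0.35\mu^2$. By Lemma \ref{lm:phi}(i), we also have $-\phi(2.5\mu)\ge g(\theta(2.5\mu)-\pi/2)$, where $g(x)=\min\{x,\sin x\}$ is concave and increasing on $(-\infty,\pi/2]$. The sum of these two lower bounds is concave in $\mu$. It exceeds $0.61$ at $\mu=0.65$ and $0.96$ at $\mu=1$, so it is at least $0.92\mu$ throughout. Hence $\mathcal E\ge0.92^2(1-\lambda)^2/1.45\ge0.58(1-\lambda)^2$.\hfill$\square$

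\section{Proof of Theorem \ref{thm:B}}

Let $\phi$ now denote the (real) characteristic function of $X=X_1$, and let $\phi_0(t)=\sin|t|/|t|$ be that of $\xi$. The formula $|x|^{-1}=\sqrt{2/\pi}\int_0^\infty e^{-u^2|x|^2/2}\dd u$ and Tonelli's theorem show that every random vector $S$ in $\R^3$ satisfies
\[
\E|S|^{-1}\le\frac1{2\pi^2}\int_{\R^3}|\phi_S(t)|\,|t|^{-2}\,\dd t,
\]
with equality if $\phi_S\ge0$. As in \cite{Ba,ENT}, H\"older's inequality then gives
\[
\E\Big|\sum_ja_jX_j\Big|^{-1}\le\prod_{a_j\ne0}\Phi(a_j^{-2})^{a_j^2},\qquad\Phi(s)=\frac{\sqrt s}{2\pi^2}\int_{\R^3}|\phi(t)|^s|t|^{-2}\,\dd t.
\]
The right hand side of \eqref{eq:B} equals $\Phi(2)$, and we may assume that it is finite. Fix $s>2$, and put
\[
\omega(x)=\frac{\sqrt{s/2}\,x^s-x^2}{\min\{s-2,1\}},\qquad0\le x\le1.
\]
The first part of the theorem follows from the next lemma, which implies that $\Phi(s)\le\Phi(2)$.

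\begin{lemma}\label{lm:omega}
Let $N=10^{10}$. The function $\omega(|\phi(t)|)|t|^{-2}$ has a nonpositive integral over each of the sets $\{|t|\le N\}$ and $\{|t|>N\}$.
\end{lemma}

\subsection{Pointwise bounds}

Let $\delta=10^{-30}$, and couple $X$ and $\xi$ so that $\E|X-\xi|\le\delta$. Then $|\phi(t)-\phi_0(t)|\le\delta|t|$. The inequality $\cos x\le\cos y+|y||x-y|$ shows also that $\phi(t)\le\phi_0(t)+\delta|t|^2$. Hence
\begin{equation}\label{eq:pt}
0<\phi(t)\le e^{-|t|^2/6.01}\quad(|t|\le3),\qquad|\phi(t)|\le|t|^{-1}+\delta|t|\quad(t\ne0).
\end{equation}
We shall also use the estimates
\begin{equation}\label{eq:om}
-x^{3/2}\le\omega(x)\le-\frac{x^2}{30}+\sqrt s\,x^s\,\mathbf 1_{\{x>3/4\}}.
\end{equation}
The lower one holds because $\omega(x)\ge x^2\log x$ for $s\le3$, and $\omega(x)\ge-x^2$ for $s\ge3$. For $x\le3/4$, the upper one follows from $\sqrt{s/2}\,x^{s-2}\le e^{-0.037(s-2)}$. For $x>3/4$, it is clear if $s\ge3$, and it follows from $\omega(x)\le x^2/4$ if $s\le3$.

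\subsection{Proof of Lemma \ref{lm:omega}: low frequencies}

Let $\Phi_0$ be the function $\Phi$ for $X=\xi$. Lemmas 15 and 16 of \cite{ENT} state that $\Phi_0'\le-0.02$ on $[2,2.01]$, and that $\Phi_0\le\Phi_0(2)-2\cdot10^{-4}$ on $[2.01,\infty)$. Therefore
\[
\int_{\R^3}\omega(|\phi_0|)\,|t|^{-2}\,\dd t\le-2\cdot10^{-3}.
\]
If $s\le100$, then $|\omega'|\le10^3$. (For $s\le3$, write $\sqrt2\,\omega'(x)$ as the average of $\partial_p(p^{3/2}x^{p-1})$ over $p\in[2,s]$.) Using the lower bound in \eqref{eq:om} for $\omega(|\phi_0|)$ on $\{|t|>N\}$, we get
\[
\int_{|t|\le N}\omega(|\phi|)\,|t|^{-2}\,\dd t\le-2\cdot10^{-3}+8\pi N^{-1/2}+2\pi\cdot10^3\delta N^2<0.
\]
If $s>100$, then \eqref{eq:pt} gives
\[
\sqrt{s/2}\int_{|t|\le N}|\phi|^s|t|^{-2}\,\dd t\le2\pi\sqrt{3.005\pi}+4\pi N\sqrt s\,(0.34)^s<19.4,
\]
whereas $\int_{|t|\le N}\phi^2|t|^{-2}\dd t\ge2\pi^2-4\pi/N-4\pi\delta N^2>19.7$.

\subsection{Proof of Lemma \ref{lm:omega}: high frequencies}

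Without a decay assumption, $|\phi|$ may come back close to $1$. We show that each such peak is isolated and is outweighed by its surroundings. This use of the additive structure of level sets is in the spirit of Hal\'asz \cite{Hal}.

The Gram matrix of $e^{i\scal tX}$ and $e^{i\scal{t'}X}$ in $L_2$ has largest eigenvalue $1+|\phi(t-t')|$. Taking inner products with the constant $1$, we obtain
\begin{equation}\label{eq:gram}
\phi(t)^2+\phi(t')^2\le1+|\phi(t-t')|.
\end{equation}
If $t$ and $t'$ lie in $P=\{|\phi|>3/4\}$, then $|\phi(t-t')|>1/8$. By \eqref{eq:pt}, either $|t-t'|<9$ or $|t-t'|>10^{28}$. Thus $P$ splits into clusters of diameter at most $9$, at mutual distances at least $10^{28}$. One of them contains the origin.

Let $C$ be any other cluster, let $t_C$ maximise $|\phi|$ on $C$, and let $B_C$ be the ball of radius $L=10^7$ about $t_C$. These balls are disjoint, lie in $\{|t|>N\}$, and cover the part of $P$ in that region. On each of them, $|t|^{-2}$ varies by a factor less than $2$. By \eqref{eq:om}, it suffices to prove that
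\begin{equation}\label{eq:cl}
2\sqrt s\int_C|\phi|^s\le\frac1{30}\int_{B_C}\phi^2.
\end{equation}

From \eqref{eq:pt}, we have $|\phi(u)|\le1-|u|^2/100$ for $|u|\le9$. So \eqref{eq:gram} gives $\phi(t)^2\le1-|t-t_C|^2/200$ on $C$, and the left hand side of \eqref{eq:cl} is at most $2\sqrt s\,(400\pi/s)^{3/2}<10^5$.

For the right hand side, consider $F(x)=\int_{|u|\le L}e^{i\scal ux}\phi_0(u)\,\dd u$. This function is radial and $\frac{4\pi}3L^3$-Lipschitz. On $\mathbb S^2$, it equals $Q:=\int_{|u|\le L}\phi_0^2\ge6L$. Hence
\[
\Big|\int_{|u|\le L}\phi(t_C+u)\phi_0(u)\,\dd u\Big|=\big|\E e^{i\scal{t_C}X}F(X)\big|\ge\frac34Q-\frac{4\pi}3L^3\delta\ge\frac Q{\sqrt2}.
\]
By the Cauchy--Schwarz inequality, $\int_{B_C}\phi^2\ge Q/2\ge3\cdot10^7$, and \eqref{eq:cl} follows.\hfill$\square$

\subsection{Necessity of the restriction on the weights}

Fix a small $p>0$, and let $\gamma>1/2$. Take $X=R\xi$ with $R$ independent of $\xi$, where $\mathbb P(R\le r)=pr^\gamma$ for $0\le r<1$ and $\mathbb P(R=1)=1-p$. Then $\msf W_2(X,\xi)\le\sqrt p$. For $a_1,a_2>0$, Newton's shell theorem gives
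\begin{align*}
\E|a_1X_1+a_2X_2|^{-1}&=\E\min\Big\{\frac1{a_1R_1},\frac1{a_2R_2}\Big\}\\
&=\int_0^\infty\mathbb P\Big(R<\frac1{a_1x}\Big)\mathbb P\Big(R<\frac1{a_2x}\Big)\dd x=\frac{p^2}{(2\gamma-1)\sqrt{a_1a_2}}+O(1)
\end{align*}
as $\gamma\downarrow1/2$. If $a$ is a unit vector with $a_1\ne a_2$, then $a_1a_2<1/2$. So \eqref{eq:B} fails when $\gamma$ is close enough to $1/2$.\hfill$\square$

\section{Concluding remarks}

\begin{remark}
The radius $10^{-30}$ in Theorem \ref{thm:B} was chosen for convenience, and we do not know the optimal one. Our argument for Theorem \ref{thm:S} relies on the convexity of the absolute value, which negative moments lack.
\end{remark}

\begin{remark}
Corollary \ref{cor} leaves the range $1.317<q\le4/3$ untreated. As $\delta_*$ is optimal, the endpoint $4/3$ cannot be reached from the ratio $\E|X_1|/\|X_1\|_2$ alone. Finer information on the Barthe--Naor laws is needed.
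\end{remark}

\end{document}
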